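\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times,url}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{On extremal Steklov-Neumann eigenvalues of the disk.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize Steklov eigenvalues of the disk over boundary densities with a given mass and a given upper bound. For every odd $k$ and every mass, the only minimizer of the $k$-th eigenvalue consists of $k+1$ equal, equally spaced arcs. Kao, Osting, Tan and Viator conjectured this for all $k$, and Sun recently proved it for $k=1$. For each even $k$ the conjecture fails when the Neumann part of the boundary is short.

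We also prove the companion conjecture about maximizers for all even $k$, provided the mass is at least three quarters of the largest possible one. Both results come from mixed Dirichlet-Neumann problems on sectors.
\end{abstract}

\maketitle

\section{Introduction}
Steklov eigenvalues describe the vibrations of a membrane whose mass sits on its rim. A part of the rim that carries no mass obeys the Neumann condition. Suppose we have a fixed amount of mass, and the rim can hold at most one unit of it per unit length. Where should we put the mass to make a given tone as low as possible?

For the lowest tone one expects two lumps, swinging against each other from opposite sides. For the $k$-th tone one expects $k+1$ lumps, spread evenly. The second guess is much harder to justify. A higher eigenfunction may have few nodal domains, so there is no natural family of pieces to rearrange. In fact the guess turns out to be right for only half of the indices.

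Let $\D$ be the unit disk and $\T=\mathbb R/2\pi\mathbb Z$ its boundary. For $0<\alpha\le1$ put
\begin{align*}
 \A_\alpha=\Big\{\rho\in L^\infty(\T):\ 0\le\rho\le1,\ \int_\T\rho=2\pi\alpha\Big\}.
\end{align*}
Write $0=\sigma_0<\sigma_1(\rho)\le\sigma_2(\rho)\le\dots$ for the eigenvalues of
\begin{align*}
 \Delta u=0\ \text{ in }\D,\qquad \partial_r u=\sigma\rho u\ \text{ on }\T.
\end{align*}
When $\rho$ is an indicator function, this is the Steklov-Neumann problem. Let $\chi_{\alpha,N}\in\A_\alpha$ be the indicator of $N$ equal, equally spaced arcs, and let $s(\alpha)=\sigma_1(\chi_{\alpha,2})$.

Kao, Osting, Tan and Viator \cite[Conjecture 1.6(1)]{KOTV} conjectured that for all $k$ and $\alpha$ the unique minimizer of $\sigma_k$ in $\A_\alpha$, up to rotation, is $\chi_{\alpha,k+1}$. We determine the indices for which this is true.

\begin{theorem}\label{thm:min}
 Let $k$ be odd and $0<\alpha<1$. For every $\rho\in\A_\alpha$
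 \begin{align*}
  \sigma_k(\rho)\ge\sigma_k(\chi_{\alpha,k+1})=\frac{k+1}{2}\,s(\alpha),
 \end{align*}
 with equality only if $\rho$ is a rotation of $\chi_{\alpha,k+1}$.

 If $k\ge2$ is even and $\alpha<1$ is close enough to $1$, then $\A_\alpha$ contains an indicator $\rho$ of two arcs with $\sigma_k(\rho)<\sigma_k(\chi_{\alpha,k+1})$.
\end{theorem}

The main content is the case of odd $k\ge3$. The even case is a standard perturbation computation. It is included to show that parity matters, and we claim no priority for it.

The second half of the conjecture \cite[Conjecture 1.6(2)]{KOTV} predicts the shape of the maximizer for $k\ge2$. Here our method favors the opposite parity.

\begin{theorem}\label{thm:max}
 Let $k\ge2$ be even and $3/4\le\alpha<1$. Up to rotation, $\sigma_k$ has exactly one maximizer in $\A_\alpha$. It has period $2\pi/k$, and each period consists of two arcs. On one of them the density equals $1$. Inside the other it is positive, strictly convex and less than $1$.
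\end{theorem}

This is the predicted profile. We do not settle the maximization problem for odd $k\ge 3$ or for smaller $\alpha$ (see Remark~\ref{rem:open}).

The closest earlier work is by Sun \cite{Sun}, who proved the minimization conjecture for $k=1$. We need that case with some extra information about the eigenfunction, so we include a proof of it. We do not know of an earlier proof of either half of the conjecture for any $k\ge2$. The model for such problems is Krein's solution of the analogous problem for a string \cite{Kr}, which relies on Sturm's oscillation theory. Without an upper bound on the density, the sharp upper bounds for $\sigma_k$ are those of Weinstock \cite{We} and Hersch-Payne-Schiffer \cite{HPS}, see also Girouard-Polterovich \cite{GP}. The best placement of Dirichlet arcs on a Neumann disk was studied by Denzler \cite{De} and Legendre \cite{Le}, for the two lowest eigenvalues.

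Our starting point is an idea used by Siudeja \cite{Si} for triangles and rhombi. A symmetric mode is the ground state of a mixed Dirichlet-Neumann problem on a fundamental piece. Two such mixed problems can then be ordered by a polarization which carries the Dirichlet condition from one side of the piece to another. In our case the piece is a sector. The ordering gives a maximum principle for the angular derivative of the ground state, and this yields a concavity property that lets us compare sectors of different sizes.

By conformal invariance, Theorem~\ref{thm:min} bounds all Steklov-Neumann eigenvalues of simply connected domains.

\begin{corollary}\label{cor:domain}
 Let $h$ map $\D$ conformally onto a smooth bounded domain $\Omega$, and let $H=\max|h'|$. Impose the Steklov condition on a set $\Gamma\subset\partial\Omega$ of positive length and the Neumann condition elsewhere. Then for all $k\ge1$
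 \begin{align*}
  \sigma_k(\Omega,\Gamma)\ge\Big\lceil\frac k2\Big\rceil\,\frac1H\,s\Big(\frac{|\Gamma|}{2\pi H}\Big).
 \end{align*}
 For odd $k$ equality holds when $\Omega=\D$, $h(z)=z$ and $\Gamma$ consists of $k+1$ equal, equally spaced arcs.
\end{corollary}

Several other classical tools enter the proofs. Cutting into pieces on which a trial function has mean zero goes back to Payne and Weinberger \cite{PW}. Opening sectors by a power map and reflecting them resembles Dubinin's separating transformation \cite{Du}. The choice of the cuts is a Borsuk-Ulam argument of the kind used for widths of periodic classes \cite{Pi}. We also use the bathtub principle as in \cite{CM}, Brock's way of deducing monotonicity from polarization \cite{Br}, and one step of the moving plane method \cite{GNN}.

\section{Variational setting and auxiliary results}
The eigenvalues are the min-max values of
\begin{align*}
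 R[u]=\frac{\int_\D|\nabla u|^2}{\int_\T\rho u^2},\qquad u\in H^1(\D).
\end{align*}
The eigenfunctions $u_0=1,u_1,u_2,\dots$ can be taken orthogonal with respect to both integrals. Then $\sigma_k$ is the maximum of $R$ on the span of $u_0,\dots,u_k$. It is also the minimum of $R$ among functions $\rho$-orthogonal to $u_0,\dots,u_{k-1}$, and every minimizer is an eigenfunction.

Let $|D|$ be the Fourier multiplier $e^{ijx}\mapsto|j|e^{ijx}$. The trace $f$ of an eigenfunction satisfies $|D|f=\sigma\rho f$. Hence $f\in H^1(\T)$, so $f$ is continuous, and
\begin{align}\label{eq:conv}
 f=\sigma\,\kappa*(\rho f)+\mathrm{const},\qquad \kappa(x)=-\frac1\pi\log\Big|2\sin\frac x2\Big|.
\end{align}

For an arc $J$ of length $L<2\pi$, let $\Sigma_J$ be the sector of $\D$ over $J$. A rotation followed by $z\mapsto z^{\pi/L}$ maps $\Sigma_J$ onto the upper half-disk. We call this \emph{transplantation}. It preserves Dirichlet integrals and multiplies integrals over the arc by $\pi/L$. The map $z\mapsto e^{iz}$ identifies sectors with half-strips and preserves both kinds of integrals.

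Given a reflection $\mathcal R$ and one side $P$ of its axis, the \emph{polarization} of $u$ equals $\max(u,u\circ\mathcal R)$ on $P$ and $\min(u,u\circ\mathcal R)$ on the other side. It has the same Dirichlet integral as $u$.

Now let $0<\ell\le a$ and $\Pi=(0,a)\times(0,\infty)$. We need two mixed problems on $\Pi$. Define
\begin{align*}
 F^\pm(a,\ell)=\sup_v\frac{\int_0^\ell v(x,0)^2\,dx}{\int_\Pi|\nabla v|^2},\qquad v\in H^1(\Pi),
\end{align*}
where $v$ vanishes on the far side $x=a$ for $F^+$, and on the near side $x=0$ for $F^-$. Separation of variables shows that $F^\pm$ is the norm of the integral operator on $L^2(0,\ell)$ with kernel
\begin{align*}
 K^\pm(x,y)=K(x-y)\pm K(x+y),
\end{align*}
where, with $\omega=\pi/(4a)$,
\begin{align*}
 K(x)=\frac2\pi\sum_{j\text{ odd}}\frac{\cos(2j\omega x)}{j}=\frac1\pi\log\cot(\omega|x|),\qquad |x|<2a.
\end{align*}
Explicitly,
\begin{align}\label{eq:kernels}
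 K^+=\frac1\pi\log\big(\cot(\omega|x-y|)\cot(\omega(x+y))\big),\qquad
 K^-=\frac1\pi\log\frac{\tan(\omega(x+y))}{\tan(\omega|x-y|)}.
\end{align}
Both kernels are positive on $(0,a)^2$, so the top eigenvalues are simple. The trace of a maximizer satisfies
\begin{align}\label{eq:inteq}
 F^\pm v(x)=\int_0^\ell K^\pm(x,y)v(y)\,dy,\qquad 0\le x\le a.
\end{align}
It is continuous, and can be taken positive except at the Dirichlet endpoint.

By scaling, $F^+(a,\ell)=a\,\Phi(\ell/a)$ for some function $\Phi$. The operator depends continuously on $\ell$ in the Hilbert-Schmidt norm. Thus $\Phi$ is continuous on $[0,1]$, with $\Phi(0)=0$ and $\Phi(1)=2/\pi$.

\begin{lemma}\label{lem:basic}
 The kernel $K^+$ and the number $F^+$ strictly increase with $a$, while $K^-$ decreases with $a$. For $0<\ell<a$ and the maximizer $v$ of $F^+$,
 \begin{align}\label{eq:hadamard}
  \Phi'(\ell/a)=F^+(a,\ell)\,\frac{v(\ell)^2}{\int_0^\ell v^2}>0.
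 \end{align}
\end{lemma}
\begin{proof}
 The claim for $K^+$, and hence for $F^+$, is clear from \eqref{eq:kernels}. Next, $\partial_\omega\log\tan(\omega t)=2t/\sin(2\omega t)$ increases in $t\in(0,2a)$. So $K^-$ increases with $\omega$.

 Let $\tilde v$ and $\tilde F$ correspond to some $\tilde\ell>\ell$, and write $F=F^+(a,\ell)$. By \eqref{eq:inteq} and the symmetry of the kernel, $\tilde F\int_0^\ell v\tilde v=F\int_0^{\tilde\ell}v\tilde v$. That is,
 \begin{align*}
  (\tilde F-F)\int_0^\ell v\tilde v=F\int_\ell^{\tilde\ell}v\tilde v.
 \end{align*}
 The normalized eigenfunction depends continuously on $\ell$ in $L^2$, by simplicity, and then uniformly on $[0,a]$, by \eqref{eq:inteq}. Letting $\tilde\ell-\ell\to0$ gives \eqref{eq:hadamard}.
\end{proof}

The next lemma is the source of the parity assumptions in both theorems.

\begin{lemma}\label{lem:parity}
 Let $N$ be even and $b>0$. Let $\Psi$ be continuous and nondecreasing on $\mathbb R$, with $\Psi(\theta+2\pi)=\Psi(\theta)+Nb$. Call an arc $J\subset\T$ \emph{balanced} if $\Psi$ increases by $b$ along it. Suppose that a vector $w(J)\in\mathbb R^N$ is assigned to each balanced arc, continuously in the endpoints. Then $\T$ can be cut into balanced arcs $J_1,\dots,J_N$ such that $w(J_1),\dots,w(J_N)$ are linearly dependent.
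\end{lemma}
\begin{proof}
 Let $X\subset\mathbb R^N$ consist of the points $(\theta_1,\dots,\theta_N)$ with $\Psi(\theta_{i+1})=\Psi(\theta_i)+b$ for $i<N$. With $\theta_{N+1}=\theta_1+2\pi$, all the arcs $J_i=(\theta_i,\theta_{i+1})$ are balanced. The map $X\to\mathbb R$ given by $\Psi(\theta_1)$ is continuous, proper and onto, and its fibers are products of intervals. Hence $X$ is connected.

 The shift to $(\theta_2,\dots,\theta_{N+1})$ preserves $X$ and permutes the arcs cyclically. A cycle of even length is an odd permutation. So $\det(w(J_1),\dots,w(J_N))$ changes sign under the shift, and it must vanish somewhere on $X$.
\end{proof}

\section{Inequalities for half-strips and for the disk}
This section contains the proofs of Theorems~\ref{thm:min} and~\ref{thm:max}. Each subsection treats one inequality, and its title names the method. Two observations will be useful.

\begin{remark}\label{rem:upper}
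 Let $N\ge2$. Cut $\D$ into $N$ equal sectors centered on the arcs of $\chi_{\alpha,N}$. On each sector take the maximizer for $F^+(\pi/N,\pi\alpha/N)$, reflected evenly across the middle ray. These $N$ functions vanish on the cuts and have disjoint supports. Therefore
 \begin{align}\label{eq:upper}
  \sigma_{N-1}(\chi_{\alpha,N})\le\frac{N}{\pi\Phi(\alpha)}.
 \end{align}
\end{remark}

\begin{remark}\label{rem:one}
 For $\alpha=1$ the only density is $\rho=1$, and $\sigma_{2n-1}=\sigma_{2n}=n$. In particular $s(1)=1$.
\end{remark}

\subsection{For half-strips: $F^-<F^+$. Polarization that moves the Dirichlet side.}\label{sec:order}
Let $0<\ell<a$ and let $v\ge0$ be the maximizer for $F^-(a,\ell)$. It vanishes on the side $x=0$. Following \cite{Si}, polarize $v$ about the line $x=a/2$, putting the larger values on the left. The new function $w$ has the same Dirichlet integral. On the side $x=a$ it equals $\min(v(a,\cdot),v(0,\cdot))=0$, so it is admissible for $F^+$.

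On the base, exchanging the values at $x$ and $a-x$ matters only if exactly one of these points lies in $(0,\ell)$. Hence
\begin{align*}
 \int_0^\ell w^2-\int_0^\ell v^2=\int_0^{\min(\ell,a-\ell)}\big(v(a-x)^2-v(x)^2\big)_+\,dx.
\end{align*}
This is positive, because the trace is continuous and $v(0)=0<v(a)$. We get
\begin{align}\label{eq:order}
 F^-(a,\ell)<F^+(a,\ell).
\end{align}

\subsection{For half-strips: $\Phi$ is strictly concave. An equation for the derivative.}\label{sec:concave}
Let $0<\ell<a$, and let $v$ be the trace of the maximizer for $F=F^+(a,\ell)$, normalized by $v(\ell)=1$. Extend $v$ evenly. Then \eqref{eq:inteq} reads
\begin{align*}
 Fv=K*(\mathbf 1_{(-\ell,\ell)}v)\quad\text{on }(-a,a).
\end{align*}
The Fourier series of $K$ shows that $v\in H^1(-a,a)$. The distributional derivative of $\mathbf 1_{(-\ell,\ell)}v$ is $\mathbf 1_{(-\ell,\ell)}v'+\delta_{-\ell}-\delta_\ell$. Therefore the odd function $g=-v'$ satisfies
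\begin{align*}
 Fg(x)=\int_0^\ell K^-(x,y)g(y)\,dy+K^-(x,\ell),\qquad 0<x<\ell.
\end{align*}
Thus differentiation turns one mixed problem into the other. By \eqref{eq:order}, the operator $\mathsf K$ with kernel $K^-/F$ has norm less than $1$ on $L^2(0,\ell)$, and so
\begin{align*}
 g=\sum_{j\ge0}\mathsf K^j\,\frac{K^-(\cdot,\ell)}{F}.
\end{align*}

Fix $\ell$ and increase $a$. By Lemma~\ref{lem:basic} the positive kernel $K^-/F$ decreases pointwise. Hence $g$ decreases, and so does $v(x)=1+\int_x^\ell g$ for $0<x<\ell$. At the same time $F$ strictly increases. By \eqref{eq:hadamard}, $\Phi'(\ell/a)=F/\int_0^\ell v^2$ strictly increases with $a$. This means that $\Phi'$ is strictly decreasing, so $\Phi$ is strictly concave on $[0,1]$.

\subsection{For every density: $\sigma_1\ge s(\alpha)$. Polarization and a moving plane.}
The following lemma contains Sun's theorem \cite{Sun}.

\begin{lemma}\label{lem:first}
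 Let $0<\alpha<1$ and $\rho\in\A_\alpha$. If $u\in H^1(\D)$ is nonconstant and $\int_\T\rho u=0$, then
 \begin{align}\label{eq:first}
  \int_\T\rho u^2\le\frac\pi2\,\Phi(\alpha)\int_\D|\nabla u|^2.
 \end{align}
 If equality holds, then after a rotation $\rho$ is the indicator of two equal arcs centered at $0$ and $\pi$, and the trace of $u$ is even and nonincreasing on $[0,\pi]$.
\end{lemma}
\begin{proof}
 Let $\sigma$ be the infimum of $R[u]$ over all such pairs $(\rho,u)$. It is attained, since $\A_\alpha$ is weak-$*$ compact and the trace map is compact into $L^2(\T)$. By \eqref{eq:upper},
 \begin{align}\label{eq:apriori}
  \sigma\,F^+(\pi/2,\pi\alpha/2)\le1.
 \end{align}
 Let $(\rho,u)$ be any minimizing pair. Then $u$ is an eigenfunction for $\rho$ with eigenvalue $\sigma$. Denote its trace by $f$.

 \emph{Step 1: $f$ is monotone.} Polarize $u$ about a diameter, and exchange the values of $\rho$ wherever the values of $f$ are exchanged. This gives another minimizing pair, so the polarized function is harmonic. Hence $|u-u\circ\mathcal R|$ is harmonic in a half-disk, and $u-u\circ\mathcal R$ has a fixed sign there. In other words, for each $x$ the difference $f(x-t)-f(x+t)$ has a fixed sign for $0<t<\pi$.

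 Rotate so that the first Fourier term of $f$ is $\gamma\cos x$ with $\gamma\ge0$. Then
 \begin{align*}
  \int_0^\pi\big(f(x-t)-f(x+t)\big)\sin t\,dt=\pi\gamma\sin x.
 \end{align*}
 If $\gamma=0$, all these differences vanish and $f$ is constant. So $\gamma>0$. Taking $x=0$ shows that $f$ is even. Taking $0<x<\pi$ shows that $f$ is nonincreasing on $[0,\pi]$.

 \emph{Step 2: $\rho$ consists of two arcs.} For $\tilde\rho\in\A_\alpha$ put $\rho_t=\rho+t(\tilde\rho-\rho)$. By minimality,
 \begin{align*}
  \int_\T\rho_tf^2-\frac1{2\pi\alpha}\Big(\int_\T\rho_tf\Big)^2\le\int_\T\rho f^2,\qquad 0\le t\le1.
 \end{align*}
 Differentiating at $t=0$ gives $\int(\tilde\rho-\rho)f^2\le0$. Hence there is $c\ge0$ such that $\rho=1$ where $|f|>c$ and $\rho=0$ where $|f|<c$. If $c=0$, then $f$ vanishes on a set of positive measure, hence on an arc. There $\partial_ru$ vanishes too, forcing $u\equiv0$. So $c>0$.

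 Redistributing $\rho$ inside $\{f=c\}$, or inside $\{f=-c\}$, gives another minimizing pair with the same $u$. But the boundary condition determines $\rho$ wherever $f\ne0$. So on each of these two sets $\rho$ is identically $0$ or identically $1$. Since $\int\rho f=0$, we find $0<p<q<\pi$ such that $\rho$ is even,
 \begin{align*}
  \rho=\mathbf 1_{(0,p)\cup(q,\pi)}\ \text{ on }(0,\pi),\qquad f(p)=c,\qquad f(q)=-c.
 \end{align*}

 \emph{Step 3: the arcs are equal.} Suppose they are not. Replacing $f(x)$ by $-f(\pi-x)$ if necessary, assume $p<\pi-q$. Put $m=(p+q)/2$ and $z^*=2m-\bar z$. Then $m<\pi/2$ and $p<\pi\alpha/2$. For $0<y<L$ let
 \begin{align*}
  G_L(z,y)=\frac1\pi\log\left|\frac{\sin(\pi(z+y)/2L)}{\sin(\pi(z-y)/2L)}\right|.
 \end{align*}
 This is twice the Dirichlet Green function of the strip $0<\operatorname{Re}z<L$. Differentiating \eqref{eq:conv}, we see that $g=-f'\ge0$ satisfies on $(0,\pi)$
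 \begin{align*}
  g(x)=\sigma\int_0^\pi G_\pi(x,y)\,d\mu(y),\qquad d\mu=\rho g\,dy+c\,\delta_p+c\,\delta_q\ge0.
 \end{align*}
 For $y\in(0,\pi)\setminus\{m,2m\}$ consider
 \begin{align*}
  G_\pi(z^*,y)-G_\pi(z,y)+\mathbf 1_{\{y<m\}}G_m(z,y)-\mathbf 1_{\{m<y<2m\}}G_m(z,y^*).
 \end{align*}
 The poles cancel, so this function is bounded and harmonic in $0<\operatorname{Re}z<m$. It vanishes on $\operatorname{Re}z=m$ and is nonnegative on $\operatorname{Re}z=0$. Hence it is nonnegative. Integrate it against $\sigma\,d\mu(y)$. The two atoms cancel in the terms with $G_m$, because $q^*=p$. With $Z(x)=g(x^*)-g(x)$ we get
 \begin{align*}
  Z(x)\ge\sigma\int_0^pG_m(x,y)Z(y)\,dy,\qquad 0<x<p.
 \end{align*}
 The kernel $G_m$ is positive, and belongs to the half-strip of width $m$ with Dirichlet conditions on both sides. Its norm on $L^2(0,p)$ is therefore at most $F^+(m,p)<F^+(\pi/2,\pi\alpha/2)$. By \eqref{eq:apriori} the operator on the right has norm less than $1$, and the Neumann series gives $Z\ge0$.

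 It follows that for $0<x<p$
 \begin{align*}
  f(x)=c+\int_x^pg\le c+\int_q^{x^*}g=-f(x^*).
 \end{align*}
 Hence $\int_0^pf\le-\int_q^{q+p}f<-\int_q^\pi f$. This contradicts $\int\rho f=0$.

 So $p=\pi-q=\pi\alpha/2$. Now $f(x)-f(\pi-x)$ is the trace of an eigenfunction with the same eigenvalue. It is odd about $\pi/2$ and positive on $(0,p)$. Thus it is the ground state of the mixed problem, and $1/\sigma=F^+(\pi/2,\pi\alpha/2)=\frac\pi2\Phi(\alpha)$.
\end{proof}

Together with \eqref{eq:upper} and Remark~\ref{rem:one}, this shows that
\begin{align}\label{eq:s}
 s(\alpha)=\frac{2}{\pi\Phi(\alpha)},\qquad 0<\alpha\le1.
\end{align}

Next we pass to sectors. Let $J$ be an arc of length $L<2\pi$, carrying a density $0\le\rho\le1$ of mass $M$. Let $u\in H^1(\Sigma_J)$ be bounded, with $\int_J\rho u=0$. Transplant $u$ and $\rho$ to the half-disk, reflect them evenly, and apply \eqref{eq:first} with $\alpha=M/L$. We obtain
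\begin{align}\label{eq:sector}
 \int_J\rho u^2\le\frac L2\,\Phi\Big(\frac ML\Big)\int_{\Sigma_J}|\nabla u|^2.
\end{align}
The case $M=0$ is trivial, and $M=L$ follows from Remark~\ref{rem:one}.

Suppose $0<M<L$ and equality holds for a nonconstant $u$. The reflected trace is even. By Lemma~\ref{lem:first} it is also a rotation of an even function with nonzero first Fourier term. So the rotation is by $0$ or $\pi$. Hence $\rho$ is the indicator of two arcs of length $M/2$, placed at the two ends of $J$.

\subsection{For odd $k$: $\sigma_k\ge\frac{k+1}2s(\alpha)$. Neumann sectors and a tangent line.}
Let $0<\alpha<1$, $\rho\in\A_\alpha$ and $N=k+1$. Let $A+Bt$ be the tangent line to $\Phi$ at $t=\alpha$. By Section~\ref{sec:concave},
\begin{align}\label{eq:tangent}
 \Phi(t)\le A+Bt\quad\text{on }[0,1],\qquad\text{with equality only at }t=\alpha.
\end{align}
In particular $A>\Phi(0)=0$, and $B>0$ by \eqref{eq:hadamard}.

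We cut the circle into parts that are equal with respect to a mixture of length and mass. Apply Lemma~\ref{lem:parity} with
\begin{align*}
 \Psi(\theta)=\int_0^\theta(A+B\rho),\qquad b=\frac{2\pi\Phi(\alpha)}N,\qquad w(J)=\Big(\int_J\rho u_j\Big)_{j=0}^{k}.
\end{align*}
The resulting square matrix is singular. So there are balanced arcs $J_1,\dots,J_N$ and a nonzero $u$ in the span of $u_0,\dots,u_k$ such that $\int_{J_i}\rho u=0$ for all $i$.

Let $L_i$ and $M_i$ be the length and the mass of $J_i$. By \eqref{eq:tangent},
\begin{align}\label{eq:balanced}
 \frac{L_i}2\,\Phi\Big(\frac{M_i}{L_i}\Big)\le\frac{AL_i+BM_i}{2}=\frac{\pi\Phi(\alpha)}N.
\end{align}
Summing \eqref{eq:sector} over the sectors gives
\begin{align*}
 \sigma_k(\rho)\ge R[u]\ge\frac N{\pi\Phi(\alpha)}=\frac{k+1}2\,s(\alpha).
\end{align*}
By \eqref{eq:upper}, the density $\chi_{\alpha,N}$ attains this bound.

Now suppose that $\rho$ attains it. The function $u$ is harmonic and nonconstant, so its Dirichlet integral is positive on every sector. Hence equality holds in \eqref{eq:sector} and \eqref{eq:balanced} for every $i$. The second equality gives $M_i=\alpha L_i$, and then $L_i=2\pi/N$. The first places the mass of $J_i$ in two equal pieces at its ends. So $\rho$ is a rotation of $\chi_{\alpha,N}$. This proves Theorem~\ref{thm:min} for odd $k$.

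\subsection{For even $k$: two gaps beat $k+1$ gaps. Perturbation of the uniform density.}
Let $k=2n$ and $\varepsilon=1-\alpha$.

\begin{lemma}\label{lem:gaps}
 Fix distinct points $\theta_1,\dots,\theta_N\in\T$ with $\sum_je^{2in\theta_j}=0$. Let $\chi$ be the indicator of the arcs $E_j$ of length $2\pi\varepsilon/N$ centered at these points. Then, as $\varepsilon\to0$,
 \begin{align*}
  \sigma_{2n}(1-\chi)=n+n\varepsilon-\frac{2n^2}{N}\,\varepsilon^2\log\frac1\varepsilon+O(\varepsilon^2).
 \end{align*}
\end{lemma}
\begin{proof}
 By H\"older's inequality and the embedding $H^{1/2}(\T)\subset L^8(\T)$, multiplication by $\chi$ has norm $O(\varepsilon^{3/4})$ from $H^{1/2}$ to $H^{-1/2}$. Hence $\sigma=\sigma_{2n}(1-\chi)\to n$, by the min-max principle.

 Write the trace of an eigenfunction as $\xi+\eta$. Here $\xi$ lies in the span of $\cos nx$ and $\sin nx$, and $\eta$ is orthogonal to that span. The equation is
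 \begin{align}\label{eq:pert}
  (|D|-\sigma)(\xi+\eta)=-\sigma\chi(\xi+\eta).
 \end{align}
 Let $Q$ be the Fourier multiplier equal to $(|j|-\sigma)^{-1}$ for $|j|\ne n$, and to $0$ for $|j|=n$. It is uniformly bounded from $H^{-1/2}$ to $H^{1/2}$. Since $\eta=-\sigma Q\chi(\xi+\eta)$, we get
 \begin{align}\label{eq:eta}
  \|\eta+\sigma Q\chi\xi\|_{H^{1/2}}\le C\varepsilon^{3/4}\|\chi\xi\|_{H^{-1/2}}.
 \end{align}
 In particular $\xi\ne0$, and we normalize $\int\xi^2=1$. The assumption on the centers says that the $2n$-th Fourier coefficient of $\chi$ vanishes. So $\int\chi\xi^2=\varepsilon$.

 All Fourier coefficients of $\chi\xi$ are $O(\varepsilon)$, and $(|j|-\sigma)^{-1}=|j|^{-1}+O(j^{-2})$. Therefore
 \begin{align*}
  \int\chi\xi\,Q\chi\xi&=\int\chi\xi\;\kappa*(\chi\xi)+O(\varepsilon^2)
  =\frac1\pi\log\frac1\varepsilon\,\sum_j\Big(\int_{E_j}\xi\Big)^2+O(\varepsilon^2)\\
  &=\frac2N\,\varepsilon^2\log\frac1\varepsilon+O(\varepsilon^2).
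 \end{align*}
 In the last step we used $(\int_{E_j}\xi)^2=|E_j|\int_{E_j}\xi^2+O(\varepsilon^4)$. The same computation gives $\|\chi\xi\|^2_{H^{-1/2}}=O(\varepsilon^2\log\frac1\varepsilon)$. Finally, multiply \eqref{eq:pert} by $\xi$, integrate and use \eqref{eq:eta}:
 \begin{align*}
  \sigma-n=\sigma\varepsilon+\sigma\int\chi\xi\eta=\sigma\varepsilon-\frac{2\sigma^2}N\,\varepsilon^2\log\frac1\varepsilon+O(\varepsilon^2).
 \end{align*}
 In particular $\sigma=n+O(\varepsilon)$, and the expansion follows.
\end{proof}

The lemma applies to $2n+1$ equally spaced points, which produce $\chi_{\alpha,k+1}$. It also applies to the two points $0$ and $\pi/(2n)$. Since $2<2n+1$, the second choice has a strictly smaller eigenvalue for small $\varepsilon$. This completes the proof of Theorem~\ref{thm:min}.

\subsection{For even $k$: $\sigma_k\le\frac k2S(\alpha)$. Dirichlet sectors and a transplanted trial function.}
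For Theorem~\ref{thm:max} we impose the Dirichlet condition on the cuts. Consider the upper half-disk, with the Dirichlet condition on the diameter and a density $0\le\rho\le1$ of mass $\pi\alpha$ on the arc. Its first eigenvalue is simple, and weak-$*$ continuous in $\rho$. Let $S=S(\alpha)$ be the largest value of this eigenvalue, attained at $\rho^*$. Let $\varphi$ be the corresponding eigenfunction. It is continuous, and positive off the diameter.

\begin{lemma}\label{lem:profile}
 Let $0<\alpha<1$. We can normalize $\varphi$ so that $\varphi\le1$, and then $\{\varphi=1\}$ is an arc $C$ of positive length centered at $\pi/2$. The density $\rho^*$ is symmetric about $\pi/2$ and equals $1$ outside $C$. Inside $C$ it is positive, strictly convex and less than $1$. With $\beta=\frac1\pi\int_0^\pi(1-\varphi^2)$ we have
 \begin{align}\label{eq:energy}
  \int|\nabla\varphi|^2=S\pi(\alpha-\beta).
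 \end{align}
 Moreover $S\le2$ if $\alpha\ge3/4$.
\end{lemma}
\begin{proof}
 First order perturbation of the simple eigenvalue gives $\int(\rho-\rho^*)\varphi^2\ge0$ for all admissible $\rho$. So for some $c>0$ we have $\rho^*=1$ where $\varphi<c$, and $\rho^*=0$ where $\varphi>c$. Testing the equation with $(\varphi-c)_+$ shows that $\varphi\le c$. Normalize $c=1$. The set $\{\varphi=1\}$ has positive length, since $\alpha<1$.

 For any function $v$ with $0\le v\le1$,
 \begin{align}\label{eq:bathtub}
  \int_0^\pi\rho^*v^2\ge\pi\alpha-\int_0^\pi(1-v^2),
 \end{align}
 with equality for $v=\varphi$. This gives \eqref{eq:energy}. Circular symmetrization of $\varphi$ about the vertical ray does not increase its Dirichlet integral \cite{PS}. It keeps the Dirichlet condition and the right side of \eqref{eq:bathtub}. So the symmetrized function is again a first eigenfunction, and it equals $\varphi$ by simplicity. Hence $C$ is an arc centered at $\pi/2$, and $\rho^*=\partial_r\varphi/(S\varphi)$ is symmetric.

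 Let $f$ be the odd extension of the trace of $\varphi$. For $x$ inside $C$,
 \begin{align*}
  S\rho^*(x)=|D|f(x)=\frac1{4\pi}\int_{\T\setminus C}\frac{1-f(y)}{\sin^2((x-y)/2)}\,dy.
 \end{align*}
 This is positive and strictly convex in $x$. A strictly convex function bounded by $1$ is less than $1$ at interior points.

 Finally, take $v=r\sin\theta$ in \eqref{eq:bathtub}. For $\alpha>1/2$ we get $S\le1/(2\alpha-1)$.
\end{proof}

Extend $\rho^*$ with period $\pi$ and put $\rho_k^*(\theta)=\rho^*(k\theta/2)$. This density belongs to $\A_\alpha$ and has the shape described in Theorem~\ref{thm:max}. That theorem follows from the next two lemmas.

\begin{lemma}\label{lem:attain}
 For $k\ge2$ we have $\sigma_k(\rho_k^*)\ge\min\{\frac k2S,\,k\}$.
\end{lemma}
\begin{proof}
 Cut the disk along the rays $\theta=(2i+1)\pi/k$. Suppose that $\int\rho_k^*u=0$ over each of the $k$ arcs. On each sector split $u$ into its odd and even parts about the middle ray. Both integrals in $R$ split accordingly, and it is enough to look at a half-sector, of angle $\pi/k$.

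 Reflect the odd part evenly across the cut. We get a function on a sector of angle $2\pi/k$ that vanishes on both sides. By transplantation its Rayleigh quotient is at least $\frac k2S$.

 The even part $v$ has $\int\rho_k^*v=0$ on the half-sector. If $\bar v$ is its unweighted mean over the arc, then
 \begin{align*}
  \int\rho_k^*v^2\le\int\rho_k^*(v-\bar v)^2\le\int(v-\bar v)^2\le\frac1k\int|\nabla v|^2,
 \end{align*}
 by \eqref{eq:sector} with $M=L=\pi/k$. Thus $R\ge\min\{\frac k2S,k\}$ on a subspace of codimension $k$.
\end{proof}

\begin{lemma}\label{lem:dual}
 For even $k\ge2$ and $\rho\in\A_\alpha$ we have $\sigma_k(\rho)\le\frac k2S$. Equality forces $\rho$ to be a rotation of $\rho_k^*$.
\end{lemma}
\begin{proof}
 Put $b=2\pi(\alpha-\beta)/k$, which is positive by \eqref{eq:energy}. Let
 \begin{align*}
  \Psi_0(\theta)=\int_0^\theta(\rho-\beta),\qquad\Psi(\theta)=\max_{\theta'\le\theta}\Psi_0(\theta').
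 \end{align*}
 Then $\Psi$ satisfies the assumptions of Lemma~\ref{lem:parity} with $N=k$.

 Let $J=(\theta_1,\theta_2)$ be balanced. The maximum defining $\Psi(\theta_2)$ is attained at some $\theta'\in(\theta_1,\theta_2]$. Since $\Psi_0(\theta_1)\le\Psi(\theta_1)$, the arc $J'=(\theta_1,\theta')$ satisfies $\int_{J'}(\rho-\beta)\ge b$. Transplant $\varphi$ to $\Sigma_{J'}$ and extend it by zero. The resulting function $v$ has
 \begin{align*}
  \int\rho v^2\ge\int_{J'}\rho-\int_{J'}(1-v^2)=\int_{J'}(\rho-\beta)\ge b,\qquad\int|\nabla v|^2=\frac k2Sb.
 \end{align*}
 So the first eigenvalue of $\Sigma_J$, with Dirichlet conditions on the two sides, is at most $\frac k2S$.

 Let $\varphi_J$ be the positive eigenfunction of that problem, with unit Dirichlet integral, extended by zero. After transplantation to the half-disk the density depends continuously in $L^2$ on the endpoints of $J$. By simplicity the eigenfunction does too. So we can apply Lemma~\ref{lem:parity} with $w(J)=(\int\rho\varphi_Ju_j)_{j=0}^{k-1}$. We obtain a nonzero $u=\sum_ic_i\varphi_{J_i}$ that is $\rho$-orthogonal to $u_0,\dots,u_{k-1}$. The supports are disjoint, so
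 \begin{align*}
  \sigma_k(\rho)\le R[u]\le\frac k2S.
 \end{align*}

 If equality holds, then $u$ is an eigenfunction. It is harmonic, so no $c_i$ vanishes, and each sector has eigenvalue exactly $\frac k2S$. The trial function $v$ is then a multiple of $\varphi_{J_i}$, and $J_i'=J_i$. Since $\nabla\varphi(0)\neq0$ by Hopf's lemma, $u$ vanishes at the origin to order $\pi/|J_i|$ inside $\Sigma_{J_i}$. A harmonic function has the same order of vanishing in every sector, so all the arcs are equal. The boundary condition $\partial_ru=\frac k2S\rho u$ now shows that $\rho$ is a rotation of $\rho_k^*$.
\end{proof}

For $\alpha\ge3/4$ we have $S\le2$, so Lemma~\ref{lem:attain} shows that $\rho_k^*$ attains the bound of Lemma~\ref{lem:dual}. This proves Theorem~\ref{thm:max}.

\section{Proof of Corollary~\ref{cor:domain}}
Put $\rho=\mathbf 1_{h^{-1}(\Gamma)}|h'|/H$ and $\alpha=|\Gamma|/(2\pi H)$. Then $\rho\in\A_\alpha$, and conformal invariance of the Dirichlet integral gives $\sigma_k(\Omega,\Gamma)=\sigma_k(\rho)/H$. If $\alpha=1$, the claim follows from Remark~\ref{rem:one}. Otherwise apply Theorem~\ref{thm:min} to $\sigma_k(\rho)$ for odd $k$, and to $\sigma_{k-1}(\rho)\le\sigma_k(\rho)$ for even $k$. The equality case is part of the same theorem.

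\begin{remark}
 For even $k$ the corollary and \eqref{eq:upper} give
 \begin{align*}
  \frac k2\,s(\alpha)\le\min_{\A_\alpha}\sigma_k\le\frac{k+1}2\,s(\alpha).
 \end{align*}
 Hence $k^{-1}\min_{\A_\alpha}\sigma_k\to s(\alpha)/2$ as $k\to\infty$ through all integers. Since $\Phi$ is increasing and strictly concave, \eqref{eq:s} also gives $1<s(\alpha)<1/\alpha$ for $0<\alpha<1$.
\end{remark}

\begin{remark}\label{rem:open}
 The proof of Theorem~\ref{thm:max} works whenever $S(\alpha)\le2$, and the number $3/4$ comes from a crude trial function. The bound in Lemma~\ref{lem:dual} holds for all $\alpha$, but we do not claim that it is attained for small $\alpha$. Our arguments identify neither the minimizers for even $k$ nor the maximizers for odd $k\ge3$. In both cases the cyclic shift in Lemma~\ref{lem:parity} is an even permutation, and the determinant need not change sign.
\end{remark}

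\begin{thebibliography}{KOTV}

\bibitem[Br]{Br} F. Brock, \emph{Symmetry and monotonicity of solutions to some variational problems in cylinders and annuli}, Electron. J. Differential Equations (2003), No. 108.

\bibitem[CM]{CM} S. J. Cox and J. R. McLaughlin, \emph{Extremal eigenvalue problems for composite membranes, I, II}, Appl. Math. Optim. 22 (1990), 153--187.

\bibitem[De]{De} J. Denzler, \emph{Windows of given area with minimal heat diffusion}, Trans. Amer. Math. Soc. 351 (1999), 569--580.

\bibitem[Du]{Du} V. N. Dubinin, \emph{Condenser capacities and symmetrization in geometric function theory}, Birkh\"auser, 2014.

\bibitem[GNN]{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem[GP]{GP} A. Girouard and I. Polterovich, \emph{On the Hersch-Payne-Schiffer inequalities for Steklov eigenvalues}, Funct. Anal. Appl. 44 (2010), 106--117.

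\bibitem[HPS]{HPS} J. Hersch, L. E. Payne and M. M. Schiffer, \emph{Some inequalities for Stekloff eigenvalues}, Arch. Rational Mech. Anal. 57 (1975), 99--114.

\bibitem[KOTV]{KOTV} C.-Y. Kao, B. Osting, C. H. Tan and R. Viator, \emph{Extremal Steklov-Neumann eigenvalues}, 2025.

\bibitem[Kr]{Kr} M. G. Krein, \emph{On certain problems on the maximum and minimum of characteristic values and on the Lyapunov zones of stability}, Amer. Math. Soc. Transl. (2) 1 (1955), 163--187.

\bibitem[Le]{Le} E. Legendre, \emph{Extrema of low eigenvalues of the Dirichlet-Neumann Laplacian on a disk}, arXiv:0708.3489.

\bibitem[PW]{PW} L. E. Payne and H. F. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. 5 (1960), 286--292.

\bibitem[Pi]{Pi} A. Pinkus, \emph{$n$-widths in approximation theory}, Springer, 1985.

\bibitem[PS]{PS} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric inequalities in mathematical physics}, Princeton University Press, 1951.

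\bibitem[Si]{Si} B. Siudeja, \emph{On mixed Dirichlet-Neumann eigenvalues of triangles}, Proc. Amer. Math. Soc. 144 (2016), 2479--2493.

\bibitem[Su]{Sun} J. Sun, \emph{Extremal Steklov-Neumann boundary partitions of the disk}, arXiv:2612.11040 (2026).

\bibitem[We]{We} R. Weinstock, \emph{Inequalities for a classical eigenvalue problem}, J. Rational Mech. Anal. 3 (1954), 745--753.

\end{thebibliography}

\end{document}
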